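# Subgame-perfect equilibria of nonzero-sum Dynkin games in continuous time: beyond the deterministic case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider nonzero-sum Dynkin games on an arbitrary filtration. The payoff processes have left and right limits and an integrable supremum. We prove that every two-player game has a subgame-perfect ε-equilibrium for each ε > 0: a single pair of randomized strategies is almost surely an ε-equilibrium from every stopping time. No ordering, symmetry or Markov property is assumed. The result also holds for any number of players if ties are broken by priority, or if each player prefers that someone else stop. For right-continuous payoffs, the equilibrium uses ordinary randomized stopping times. In general it uses stopping systems, which cannot be dispensed with. We deduce the existence of approximate equilibria in games with several moves and in nonzero-sum switching games.

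## 1. Introduction

In a Dynkin game, or game of timing, each player chooses when to stop, and the payoffs depend on who stops first. The zero-sum theory is surveyed in [11]. Grigorova, Imkeller, Ouknine and Quenez [7] carried it beyond right-continuous payoffs by means of *stopping systems*, a simplified form of El Karoui's divided stopping times [4]. A stopping system lets a player stop either at a time $t$ or just after it. The value at $t$ is then obtained from the value at $t+$ by solving a one-step game.

Nonzero-sum games in continuous time go back to [3]. Pure Nash equilibria exist under ordering and regularity conditions [8, 9]. Laraki and Solan [12] obtained Nash ε-equilibria for two players with bounded right-continuous payoffs. These results concern the game started at time 0.

In preemption games and wars of attrition, one also wants the strategies to be in equilibrium in every later subgame [6]. Laraki, Solan and Vieille [13] proved that two-player games with *deterministic*, bounded, continuous payoffs have subgame-perfect ε-equilibria. They also gave a three-player game with no Nash ε-equilibrium for small ε.

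For stochastic payoffs, subgame perfection was formulated by Riedel and Steg [16], who treat preemption games. Existence results are known for symmetric games [17], and for wars of attrition driven by a one-dimensional diffusion [2]. In discrete time without simultaneous moves, Mashiah-Yaakovi [15] obtained profiles that are ε-equilibria outside a set of subgames of small probability. To our knowledge, existence for general stochastic games in continuous time has remained open, even for two players, continuous payoffs and a finite horizon.

Backward induction on a time grid does not settle the question. Between grid points, a player may wish to preempt, or may learn that a jump is imminent. Moreover, events of small probability cannot be discarded, because they are subgames too.

In the first part of the paper, we treat payoffs that are step processes. We cut time into random windows whose end is predictable, except on an event of small conditional weight. On each window we construct an equilibrium for arbitrary terminal data. Here we use the idea of [7]: the first date $S$ is split into $S$ and $S+$, which are linked by a one-step game. A predictable last date is split in the same way from the left. The error does not grow from one window to the next. Since the number of windows is unbounded, we join them by a selection lemma that requires no continuity in the terminal data.

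In the second part, we pass to general payoffs with left and right limits (Theorem 4.1), and we identify two cases in which ordinary stopping times suffice. We do need left limits, including one at the horizon. Neither the Nash theorem [12] nor the deterministic theorem [13] requires a limit at the horizon.

In the last section, we consider games in which the players move several times. For switching and impulse games, the literature provides verification theorems and solutions of particular models (see [1, 14]). Our construction preserves right-continuity, so it can be iterated. This gives existence in a general non-Markovian setting.

Section 2 fixes notation. Section 3 deals with step payoffs, Section 4 with the general case, and Section 5 with the application. The Appendix contains the selection lemma, two proofs and an example.

## 2. Preliminaries

Let $T\in(0,\infty)$, and let $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},P)$ satisfy the usual conditions. An infinite horizon reduces to this case by a deterministic time change. A left limit at $T$ then means a limit at infinity, as for bounded discounted payoffs.

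We use the following notation.

- $|\cdot|$ is the maximum norm. Martingales are taken càdlàg.
- $\mathbb T$ is the set of *dates*: $t$ and $t+$ for $t<T$, together with $T$. It is ordered by $t<t+<t'$ for $t<t'$.
- The real time of the dates $t$ and $t+$ is $t$. We write $d^\circ$ for the real time of $d$.
- A process is *regulated* if it is optional and its paths have finite left and right limits. Its value at the date $t+$ is its right limit at $t$.
- A *step process* is an optional process that is constant on each interval $(\rho_{j-1},\rho_j)$. Here $\rho_0=0$, and the stopping times $\rho_j$ increase strictly until they reach $T$, which a.s. takes finitely many steps.

**Definition 2.1** ([7]). A *stopping system* is a random date $\theta$ such that $\theta^\circ$ is a stopping time and $\{\theta=\theta^\circ\}\in\mathcal F_{\theta^\circ}$. We set $\mathcal F_\theta=\mathcal F_{\theta^\circ}$. We denote by $\mathcal S$ the set of stopping systems, and by $\mathcal S_\theta$ the set of those that are $\ge\theta$.

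Unlike [7], we use the order of $\mathbb T$ to decide who stops first.

**Lemma 2.2.** *Let $\xi$ be a regulated vector-valued process and let $\delta>0$. There is a step process $\hat\xi$ with $|\hat\xi-\xi|\le\delta$ at all dates, each of whose values is a value or a right limit of $\xi$. If $\xi$ is right-continuous, so is $\hat\xi$.*

The proof is in the Appendix. We shall use the following standard facts [10, Chapter I], in which $R>0$ is a stopping time.

- **(F1)** If $R$ is the début of a predictable set that contains the graph of $R$, then $R$ is predictable.
- **(F2)** If $R$ is predictable, there are stopping times $R_n<R$ increasing to $R$. Moreover, $M_{R-}=E[M_T\mid\mathcal F_{R-}]$ for every martingale $M$.
- **(F3)** If $\theta$ is a stopping time and $A\in\mathcal F_\theta$, then $A\cap\{\theta<R\}\in\mathcal F_{R-}$.

## 3. Games whose payoffs are step processes

### 3.1 Definitions and first properties

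There are $N$ players. Those in a nonempty set $I\subset\{1,\dots,N\}$ are *active*, that is, allowed to stop. Inactive players will be needed in Section 5.

For each nonempty $C\subset I$, let $\xi^C=(\xi^{C,i})_{i\le N}$ be a regulated process. We write $\xi^j$ for $\xi^{\{j\}}$. Let $\zeta$ be an $\mathcal F_T$-measurable vector. We assume that some integrable $\mathcal F_T$-measurable $G\ge1$ bounds $|\zeta|$ and all $|\xi^C_t|$, and we set $G_t=E[G\mid\mathcal F_t]$.

Suppose that the active players choose dates $(d^j)_{j\in I}$. Let $d$ be the earliest of these dates and $C$ the set of players who chose it. The payoff vector is $\xi^C_d$ if $d<T$, and $\zeta$ if $d=T$.

**Assumption 3.1.** At least one of the following holds.

- **(A1)** $N=2$.
- **(A2)** Ties are broken by priority: $\xi^C=\xi^{\min C}$ for all $C$.
- **(A3)** There is a second-mover advantage: $\xi^{j,i}\ge\xi^{i,i}$ for all $i,j\in I$.

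**Definition 3.2.** A *strategy* is a pair $(p,\lambda)$ such that:

- $p$ is a $[0,1]$-valued step process with $p_{t+}\in\{0,1\}$ and $p_T=1$;
- $\lambda\ge0$ is optional, and its paths are integrable on a right neighbourhood of each $t<T$.

The strategy is *ordinary* if $p_{t+}=1$ implies $p_t=1$.

Thus $p_d$ is the probability of stopping at the date $d$ once it is reached, and $\lambda$ is a stopping rate. For $\theta\in\mathcal S$, $d\ge\theta$ and $z>0$, put
$$
\Lambda(\theta,d)=\int_{\theta^\circ}^{d^\circ}\lambda_t\,dt+\sum_{\theta\le d'\le d}\log\frac1{1-p_{d'}},
\qquad
\tau(\theta,z)=\min\{d\ge\theta:\Lambda(\theta,d)\ge z\}.
$$

The minimum exists. Indeed, let $t$ be the infimum of the real times in this set, and suppose $t<T$. Either $p_{t+}=1$, or $\Lambda(\theta,t')\to\Lambda(\theta,t+)$ as $t'\downarrow t$. In both cases $t+$ belongs to the set. By the début theorem, $\tau(\theta,z)\in\mathcal S_\theta$. If the strategy is ordinary and $\theta$ is a stopping time, then $\tau(\theta,z)$ is a stopping time.

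In the subgame starting at $\theta$, player $j$ stops at $\tau^j(\theta,U^j)$. The $U^j$ are independent standard exponential draws, independent of $\mathcal F_T$, and all expectations include integration over them.

**Remark 3.3.** Let $\theta\le\theta'$. Given $\mathcal F_T$, and given that a player has not stopped before $\theta'$, his stopping date has the law of $\tau(\theta',U)$. This follows from the lack of memory of the exponential law. It is the consistency between subgames required in [13, 16].

For a profile $s=(p^j,\lambda^j)_{j\in I}$, let $J^i_\theta(s)$ be the expected payoff of player $i$ in the subgame starting at $\theta$, given $\mathcal F_\theta$. Let $J^i_\theta(\tau,s^{-i})$ be his payoff when he stops at $\tau\in\mathcal S_\theta$ instead. For an inactive player, $\tau$ has no effect.

**Definition 3.4.** A profile $s$ is a *subgame-perfect $\varepsilon$-equilibrium* if, for all $i$, $\theta\in\mathcal S$ and $\tau\in\mathcal S_\theta$,
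$$
J^i_\theta(\tau,s^{-i})\le J^i_\theta(s)+\varepsilon\quad\text{a.s.}
$$
A pair $(s,V)$, where $V$ is a regulated $\mathbb R^N$-valued process, is a *$\gamma$-solution* if, for all such $i,\theta,\tau$,
$$
J^i_\theta(\tau,s^{-i})-\gamma\;\le\; V^i_\theta\;\le\; J^i_\theta(s)+\gamma\quad\text{a.s.}\tag{1}
$$

Inequalities (1) are a nonzero-sum form of the ε-saddle point inequalities of [7].

**Remark 3.5.** By Fubini's theorem, the bounds on deviations extend to randomized deviations. Hence, if $(s,V)$ is a $\gamma$-solution, then $|J_\theta(s)-V_\theta|\le\gamma$, and $s$ is a subgame-perfect $2\gamma$-equilibrium. If all payoffs are changed by at most $\delta$, then $(s,V)$ is a $(\gamma+\delta)$-solution of the new game.

### 3.2 The case when the payoffs are constant between two stopping times

In the rest of Section 3, Assumption 3.1 holds, $(\xi^C)_C$ is a step process, and $\delta\in(0,1/8]$ is fixed.

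**Definition 3.6.** Let $S,\rho,R$ be stopping times, with $R>0$ predictable, and put $S'=\rho\wedge R$. The triple $(S,\rho,R)$ is a *window* if:

- $S\le S'$, with strict inequality on $\{S<T\}$;
- each $\xi^C$ equals $x^C:=\xi^C_{S+}$ on $(S,S')$;
- for every stopping time $\theta$,
$$
E[G\mathbf 1_{\{\rho<R\}}\mid\mathcal F_\theta]\le\delta\quad\text{a.s. on }\{S\le\theta<S'\}.\tag{2}
$$

**Lemma 3.7.**

1. *There are windows $(S_k,\rho^k,R^k)_{k\ge0}$ with $S_0=0$ and $S_{k+1}=S_k'$, such that a.s. $S_k=T$ for all large $k$.*
2. *For each predictable $R>0$, there is an optional $\kappa\ge0$ such that a.s., for every $t<R$,*
$$
\int_0^t\kappa_u\,du<\infty,\qquad\int_t^R\kappa_u\,du=\infty .
$$

The proof is in the Appendix.

Fix a window and a process $\kappa$ associated with $R$. Consider the truncated game in which player $i$ receives an integrable $\mathcal F_{S'}$-measurable amount $h$ if nobody stops before $S'$. We denote his expected payoffs in this game by $K^i_\theta(s;h)$ and $K^i_\theta(\tau,s^{-i};h)$.

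**Proposition 3.8.** *Let $g$ be an $\mathcal F_{S'}$-measurable vector with $|g|\le G_{S'}$. There are a profile $s$ and a regulated process $V$ on $[S,S')$, with $|V_t|\le G_t$ and with a left limit at $S'$, such that*
$$
K^i_\theta(\tau,s^{-i};g^i+\gamma)-\gamma\;\le\; V^i_\theta\;\le\; K^i_\theta(s;g^i-\gamma)+\gamma\tag{3}
$$
*a.s. on $\{S\le\theta<S'\}$, for all $\gamma\in[6\delta,1]$, all $i$, $\theta\in\mathcal S$ and $\tau\in\mathcal S_\theta$. Moreover:*

1. *On $(S,S')$, the process $V$ is right-continuous and each $p^j$ is constant. Under (A3), this constant is $0$.*
2. *On the event where $\xi^C_S=x^C$ for all $C$, the processes $V$ and $p^j$ are right-continuous at $S$.*
3. *The construction is local: if $g=g'$ on $A\in\mathcal F_S$, the corresponding values $V_S$ agree a.s. on $A\cap\{S<T\}$.*

The meaning of (3) is that an error $\gamma$ at the end of a window produces an error of at most $\gamma$ inside it.

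**Proof.** We work on $\{S<T\}$. In Steps 1–3 we replace the payoffs at the date $S$ by $x^C$, and Step 4 restores them. Put $\ell^i=x^{i,i}$ for $i\in I$. Since $x^C$ is $\mathcal F_S$-measurable and bounded by $G$, we have $|x^C|\le G_t$ for $t\ge S$.

**Step 1: four cases.** The following classification is in the spirit of [12, 13].

- **(a)** $x^{j,i}\ge\ell^i$ for all $i,j\in I$.
- **(b)** For some $i\ne j$ in $I$, we have $x^{j,i}<\ell^i$, and $x^{\{i,k\},k}\le x^{i,k}$ for all $k\in I\setminus\{i\}$.
- **(c)** $N=2$, $I=\{i,j\}$, $x^{j,i}<\ell^i$ and $x^{i,j}\ge\ell^j$.
- **(d)** $N=2$, $I=\{1,2\}$, $x^{I,1}\ge x^{2,1}$ and $x^{I,2}\ge x^{1,2}$.

At least one case occurs. Under (A3), case (a) holds. Suppose now that (a) fails, and let $i$ be the smallest active index for which $x^{j,i}<\ell^i$ for some $j$.

Under (A2), an active $k<i$ satisfies $x^{\{i,k\},k}=\ell^k\le x^{i,k}$, and an active $k>i$ satisfies $x^{\{i,k\},k}=x^{i,k}$. So (b) holds.

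Under (A1), if (c) fails, then also $x^{i,j}<\ell^j$. The failure of (b) for both orderings of the players then gives (d).

At each $\omega$ we select the first case that occurs, and the first suitable pair $(i,j)$. This selection is $\mathcal F_S$-measurable, so the cases can be treated separately. Components of $s$ that are not specified below are zero.

**Step 2: cases (b), (c) and (d).** A player who stops at a positive multiple of the rate $\kappa$ stops before $S'$ on $\{R\le\rho\}$. When there is such a player, the terminal payoff is received only on $\{\rho<R\}$. By (2), if $v$ is a coordinate of some $x^C$, then
$$
E\big[\,|g^k\pm\gamma-v|\,\mathbf 1_{\{\rho<R\}}\mid\mathcal F_\theta\big]\le3\delta.\tag{4}
$$

In case (b), take $p^i=1$, $\lambda^j=\kappa$ and $V=x^i$. Under $s$, the payoff is $x^i$. A deviating player $k\ne i$ obtains $x^{i,k}$ or $x^{\{i,k\},k}$, hence at most $V^k$. If player $i$ deviates, any stop before $S'$ gives him $\ell^i$ or $x^{j,i}$, since ties have probability zero. By (4), he obtains at most $V^i+3\delta$.

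In case (c), take $\lambda^i=\kappa$, $\lambda^j=(\delta/G_S)\kappa$ and $V=x^i$. If a player $k$ deviates, ties again have probability zero, and any stop before $S'$ gives him at most $V^k$. So he obtains at most $V^k+3\delta$. Under $s$, player $j$ stops first with probability at most $\delta/G_S$, while $|x^j-x^i|\le2G_S$. Together with (4), this shows that player $k$ obtains at least $V^k-5\delta$.

In case (d), take $p^1=p^2=1$ and $V=x^I$. The payoff is $V$, and nobody gains by waiting.

This proves (3) in these three cases.

**Step 3: case (a).** We first decide who should stop just before $R$. Let $\bar g=E[g\mid\mathcal F_{R-}]$. For $j\in I$, let $B^j$ be the event that case (a) holds, that $R\le\rho$, and that $j$ is the smallest active index with $\bar g^j<\ell^j$. For inactive $i$, set $B^i=\emptyset$. These events are disjoint. They belong to $\mathcal F_{R-}$ by (F3), and to $\mathcal F_{S'}$ because $S'=R$ on them.

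For $j\in I$, define
$$
b^j_t=E[G\mathbf 1_{\Omega\setminus B^j}\mid\mathcal F_t],\qquad
\lambda^j_t=\kappa_t\mathbf 1_{\{b^j_t\le\delta\}} .
$$
By (F2), $b^j_{R-}$ equals $0$ on $B^j$ and is at least $1$ elsewhere. Hence, for $t\in[S,S')$,
$$
\int_t^{S'}\lambda^j_u\,du=\infty\quad\text{exactly on }B^j.\tag{5}
$$

Let $\tilde g^i$ equal $\ell^i$ on $B^i$ and $g^i$ elsewhere. For $t\in[S,S']$, put
$$
A^i_t=\int_S^t\sum_{j\in I\setminus\{i\}}\lambda^j_u\,du,\qquad
D^i_t=\int_S^te^{-A^i_u}\sum_{j\in I\setminus\{i\}}x^{j,i}\lambda^j_u\,du .
$$
For $t\in[S,S')$, put
$$
V^i_t=e^{A^i_t}\Big(E\big[D^i_{S'}+e^{-A^i_{S'}}\tilde g^i\mid\mathcal F_t\big]-D^i_t\Big).\tag{6}
$$
This process is càdlàg on $[S,S')$. It is the expected payoff of player $i$ if he does not stop and his terminal payoff is $\tilde g^i$. In particular, $|V_t|\le G_t$.

We claim that, on $[S,S')$,
$$
V^i\ge\ell^i-2\delta\quad\text{for }i\in I,\tag{7}
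$$
$$
|V-x^j|\le6b^j\quad\text{for }j\in I.\tag{8}
$$
By right-continuity, it suffices to prove these at a stopping time $\theta$.

For (7), we compare each outcome with $\ell^i$.

- A stop by another player gives at least $\ell^i$, by (a).
- On $B^j$ with $j\ne i$, the terminal payoff has weight zero, by (5).
- On $B^i$, the terminal payoff equals $\ell^i$.
- On the rest of $\{R\le\rho\}$, its weight is $\mathcal F_{R-}$-measurable, so it can be replaced by $\bar g^i\ge\ell^i$.
- On $\{\rho<R\}$, it is at least $\ell^i-2G_{S'}$.

Now (2) gives (7).

For (8), let
$$
\sigma=\inf\{t\ge\theta:\ b^k_t\le\delta\text{ for some }k\in I\setminus\{j\}\}\wedge S'.
$$
On $B^j\cap\{\sigma=S'\}$, only player $j$ has a nonzero rate after $\theta$. On this event, the payoff whose expectation is $V^i_\theta$ equals $x^{j,i}$. For $i\ne j$ this follows from (5), and for $i=j$ it follows from $\tilde g^j=\ell^j$. Therefore
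$$
|V_\theta-x^j|\le2b^j_\theta+2E[G_\sigma\mathbf 1_{\{\sigma<S'\}}\mid\mathcal F_\theta].
$$
For $k\ne j$, the events $B^j$ and $B^k$ are disjoint, so $b^j_t+b^k_t\ge G_t$. On $\{\sigma<S'\}$, right-continuity then gives $b^j_\sigma\ge G_\sigma-\delta\ge G_\sigma/2$. By optional sampling, the last conditional expectation is at most $2b^j_\theta$. This proves (8).

On $B^j$, inequality (8) gives $V_{S'-}=x^j$. Outside $\bigcup_jB^j$, each $A^i_{S'}$ is finite, so $V_{S'-}$ exists by (6).

We now prove (3). It is immediate for inactive players. Let $i\in I$, $\tau\in\mathcal S_\theta$ and $\bar\tau=\tau^\circ\wedge S'$. Ties have probability zero, so optional sampling in (6) gives
$$
K^i_\theta(\tau,s^{-i};h)-V^i_\theta
=E\Big[e^{-(A^i_{\bar\tau}-A^i_{\theta})}\Big((\ell^i-V^i_{\bar\tau})\mathbf 1_{\{\bar\tau<S'\}}+(h-\tilde g^i)\mathbf 1_{\{\bar\tau=S'\}}\Big)\,\Big|\,\mathcal F_\theta\Big].\tag{9}
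$$

First take $h=g^i+\gamma$, so that $h-\tilde g^i=\gamma+(g^i-\ell^i)\mathbf 1_{B^i}$. The event $B^i\cap\{\bar\tau=S'\}$ equals $B^i\cap\{\tau^\circ\ge R\}$. This event, and the exponential weight on it, are $\mathcal F_{R-}$-measurable. Since $\bar g^i<\ell^i$ on $B^i$, the term $(g^i-\ell^i)\mathbf 1_{B^i}$ contributes at most $0$. By (7), the right side of (9) is therefore at most $\gamma$.

Next take $h=g^i-\gamma$, and average (9) over $\tau=\tau^i(\theta,U^i)$. By (5), $\bar\tau<S'$ on $B^i$, so $h-\tilde g^i=-\gamma$ on $\{\bar\tau=S'\}$. Given $\mathcal F_T$, the law of $\bar\tau$ on $[\theta^\circ,S')$ has a density that vanishes where $\lambda^i=0$. Thus $b^i_{\bar\tau}\le\delta$ a.s. on $\{\bar\tau<S'\}$, and there (8) gives $\ell^i-V^i_{\bar\tau}\ge-6\delta$. The average is therefore at least $-\gamma$. This proves (3).

**Step 4: from $S+$ to $S$.** On the event where $\xi^C_S\ne x^C$ for some $C$, consider the finite game in which each active player either stops or waits. It pays $\xi^C_S$ if the set $C\neq\emptyset$ stops, and $V_{S+}$ if nobody stops. The mixed Nash correspondence has a closed graph and nonempty compact values, so it has a Borel selection, which we fix. On this event we redefine $(p^j_S)_{j\in I}$ as the selected equilibrium and $V_S$ as its payoff. Then $|V_S|\le G_S$.

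Nothing changes on $\{\theta>S\}$. On $\{\theta=S\}$, we apply (3) at $S+$. A deviation then pays at most $\gamma$ more than the corresponding action in the finite game, and following $s$ pays at least $V^i_S-\gamma$. The Nash property gives (3) at $S$.

Assertions 1 and 2 hold by construction. Assertion 3 holds because, on $\{S<T\}$, the vector $g$ enters only through pointwise operations and through conditional expectations given σ-fields that contain the trace of $\mathcal F_S$. ∎

### 3.3 The case of general step payoffs

**Proposition 3.9.** *The game has a $7\delta$-solution $(s,V)$ with $|V_t|\le G_t$. If the payoffs are right-continuous, so are $V$ and the $p^j$. Under (A3), $p^j_{t+}=0$ for all $j$ and all $t<T$.*

**Proof.** Take the windows of Lemma 3.7. For $g$ as in Proposition 3.8 on the $k$-th window, let $\Phi_k(g)$ be the resulting $V_{S_k}$ on $\{S_k<T\}$, and $\zeta$ on $\{S_k=T\}$.

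Let $\Psi_k(g)$ be obtained by rounding each coordinate of $\Phi_k(g)$ towards zero, to a multiple of $2^{-k-1}\delta$. It takes its values in the nonempty finite random set
$$
\Gamma_k=\{v\in2^{-k-1}\delta\,\mathbb Z^N:\ |v|\le G_{S_k}\}.
$$
The maps $\Psi_k$ are local. By Lemma 6.1 in the Appendix, there are $\mathcal F_{S_k}$-measurable $g_k\in\Gamma_k$ with $g_k=\Psi_k(g_{k+1})$ for all $k$.

On $[S_k,S_{k+1})$, define $(s,V)$ by Proposition 3.8 with terminal value $g_{k+1}$. Set $V_T=\zeta$ and $p^j_T=1$. Almost every path meets only finitely many windows. Hence $s$ is a profile, $V$ is regulated, and the stated path properties hold.

It remains to prove (1). Put $\gamma_k=(6+2^{-k})\delta$, so that
$$
|g_k-V_{S_k}|\le\gamma_k-\gamma_{k+1}.\tag{10}
$$
Fix $i$ and $\tau\in\mathcal S$, and set
$$
Y_k=J^i_{S_k}(\tau\vee S_k,s^{-i}),\qquad e_k=(Y_k-g^i_k-\gamma_k)^+ .
$$
Given $\mathcal F_T$, the probability that nobody stops before $S_{k+1}$ is $\mathcal F_{S_{k+1}}$-measurable. Remark 3.3 and (3) therefore give, on $\{S_k\le\theta<S_{k+1}\}$,
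$$
J^i_\theta(\tau\vee\theta,s^{-i})=K^i_\theta(\tau\vee\theta,s^{-i};Y_{k+1})
\le V^i_\theta+\gamma_{k+1}+E[e_{k+1}\mid\mathcal F_\theta].\tag{11}
$$

On $\{S_k=T\}$, we have $e_k=0$ by (10). Taking $\theta=S_k$ in (11) and using (10) again, we obtain $e_k\le E[e_{k+1}\mid\mathcal F_{S_k}]$. So $E[e_k]$ is nondecreasing in $k$. On the other hand,
$$
E[e_k]\le2E[G\mathbf 1_{\{S_k<T\}}]\longrightarrow0 .
$$
Hence every $e_k$ vanishes, and (11) gives the left inequality of (1) with $\gamma=7\delta$.

For the right inequality, put $e'_k=(g^i_k-\gamma_k-J^i_{S_k}(s))^+$. On the $k$-th window, (3) gives
$$
J^i_\theta(s)\ge V^i_\theta-\gamma_{k+1}-E[e'_{k+1}\mid\mathcal F_\theta].
$$
The same argument shows that every $e'_k$ vanishes. On $\{\theta=T\}$, both inequalities are trivial. ∎

## 4. Subgame-perfect equilibria for regulated payoffs

### 4.1 The general case

**Theorem 4.1 (Existence of subgame-perfect ε-equilibria).** *Suppose that the payoff processes are regulated, that they and $\zeta$ are bounded by an integrable $G\ge1$, and that Assumption 3.1 holds. Then, for every $\varepsilon>0$:*

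1. *The game has an $\varepsilon$-solution $(s,V)$ with $|V_t|\le G_t$. In particular, $s$ is a subgame-perfect $2\varepsilon$-equilibrium.*
2. *If the payoffs are right-continuous, then $V$ and the $p^j$ can be taken càdlàg.*
3. *Under (A3), one can take $p^j_{t+}=0$ for all $j$ and all $t<T$.*

**Proof.** Let $\delta=\min(\varepsilon,1)/8$. Apply Lemma 2.2 to the vector of all payoff processes. The resulting step payoffs are still bounded by $G$. They still satisfy Assumption 3.1, because (A2) and (A3) pass to right limits. Proposition 3.9 gives a $7\delta$-solution of the step game. By Remark 3.5, it is an $8\delta$-solution of the original game. ∎

### 4.2 Two corollaries on ordinary stopping times

We call *ordinary game* the usual game, in which subgames start at stopping times and the players use randomized stopping times. By Definition 3.2, the strategies in assertions 2 and 3 of Theorem 4.1 are ordinary. This gives the following two results.

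**Corollary 4.2 (Right-continuous payoffs).** *Suppose that the payoffs are adapted and càdlàg with integrable supremum, and that $\zeta$ is integrable. If there are two players, or if ties are broken by priority, the ordinary game has a subgame-perfect $\varepsilon$-equilibrium for every $\varepsilon>0$.*

**Corollary 4.3 (Wars of attrition).** *Suppose that the payoffs are regulated with integrable supremum, that $\zeta$ is integrable, and that (A3) holds. Then the ordinary game has a subgame-perfect $\varepsilon$-equilibrium for every $\varepsilon>0$, whatever the number of players and the payoffs for simultaneous stopping.*

**Remark 4.4.** In Corollary 4.2, some condition on ties is needed for three or more players, by the example in [13]. Right-continuity is needed by Example 6.2. Finally, $\varepsilon$ cannot be zero: take $T=1$ and a single player, with $\xi_t=t$ and $\zeta=0$.

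## 5. Application to games with several moves

In this section all stopping times are ordinary. Let $\mathbb S^2$ be the space of adapted càdlàg processes with square-integrable supremum.

Consider a finite rooted tree. Each node $\nu$ carries a vector $\zeta^\nu\in L^2(\mathcal F_T)$. Each edge $a$ leaving $\nu$ leads to a node $\nu a$ and carries an $\mathbb R^N$-valued process $c^a\in\mathbb S^2$. Each node other than a leaf is of one of two kinds.

- Each outgoing edge belongs to one player, who may own several edges. If several players try to move at the same time, the smallest index prevails.
- There are two players and three outgoing edges. They correspond to a move by player 1, a move by player 2, and a simultaneous move.

If the edge $a$ is taken at time $t<T$, the players receive $c^a_t$, and play continues from $\nu a$ at the same time $t$. At time $T$, they receive $\zeta^\nu$ for the current node $\nu$.

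A profile specifies ordinary strategies and optional choices of edges at each node, with fresh draws at each node. A deviation specifies a stopping time at each node, and an edge chosen with the information available at that time. It may depend measurably on all draws used at earlier nodes, and hence on the whole history of moves.

**Theorem 5.1.** *For every $\varepsilon>0$, there is a profile such that, from every node and every stopping time, almost surely no player gains more than $\varepsilon$ by a deviation.*

**Proof.** Fix $\eta>0$. By induction on the height $h$ of $\nu$, we construct a profile and a process $V^\nu\in\mathbb S^2$ that satisfy (1) in the game starting from $\nu$, with $\gamma=2h\eta$. At a leaf, take $V^\nu_t=E[\zeta^\nu\mid\mathcal F_t]$.

At any other node, use Lemma 2.2 to approximate all the processes $c^a+V^{\nu a}$ jointly, within $\eta$, by right-continuous step processes $X^a$.

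- At a node of the first kind, let $a^j_t$ be the first edge of player $j$ that maximizes $X^{a,j}_t$. Set $\xi^j_t=X^{a^j_t}_t$ and $\xi^C=\xi^{\min C}$. Players who own no edge are inactive.
- At a node of the second kind, use the three processes $X^a$ as payoffs.

Theorem 4.1, with terminal payoff $\zeta^\nu$, gives an $\eta$-solution $(s^\nu,V^\nu)$ with ordinary strategies and with $V^\nu$ càdlàg. Since $G$ can be taken in $L^2$, Doob's inequality gives $V^\nu\in\mathbb S^2$.

Consider a deviation of player $i$, and fix the values of the draws at $\nu$. The first move then occurs at a stopping time $\theta'$, along an $\mathcal F_{\theta'}$-measurable edge $a$. By induction, on $\{\theta'<T\}$ his total conditional payoff is at most
$$
c^{a,i}_{\theta'}+V^{\nu a,i}_{\theta'}+2(h-1)\eta\le X^{a,i}_{\theta'}+(2h-1)\eta .
$$
At a node of the first kind, if $a$ is his own edge, then $X^{a,i}_{\theta'}\le\xi^{i,i}_{\theta'}$. Integrating over the draws and applying (1) to $(s^\nu,V^\nu)$, we bound his payoff from $\theta$ by $V^{\nu,i}_\theta+2h\eta$.

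When nobody deviates, the same computation with reversed inequalities gives a payoff of at least $V^{\nu,i}_\theta-2h\eta$. This completes the induction. It remains to choose $\eta$ with $4h\eta\le\varepsilon$ at the root. ∎

We now consider a *switching game* with finitely many modes. In mode $m$, the players receive a progressive running reward $f^m_t\in\mathbb R^N$, where
$$
L:=\int_0^T\max_m|f^m_t|\,dt\in L^2 .
$$
In each mode, each player has a set of modes to which he may switch. Ties are broken by priority. The player who switches pays a cost, given by a process in $\mathbb S^2$ that is at least a constant $c>0$. A player who switches infinitely often receives $-\infty$.

**Corollary 5.2.** *If each player may switch at most $n$ times, the switching game has a subgame-perfect $\varepsilon$-equilibrium for every $\varepsilon>0$. With no bound on the number of switches, it has a Nash $\varepsilon$-equilibrium for every $\varepsilon>0$.*

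**Proof.** With at most $n$ switches per player, the sequences of switches form a finite tree. To a switch from $m$ to $m'$, attach the process $\int_0^t(f^m_u-f^{m'}_u)\,du$, minus the cost in the mover's coordinate. To a node with mode $m$, attach $\int_0^Tf^m_u\,du$. These amounts add up to the payoff of the switching game, so Theorem 5.1 applies.

In the unrestricted game, let the players follow an $\varepsilon/2$-equilibrium of the game with bound $n$. If one player exceeds the bound, the others make no further switches. Since a player can always refrain from switching, each payoff under this profile is at least $-E[L]-\varepsilon/2$.

Suppose that a deviation exceeds the bound with probability $q$. Its payoff is at most $E[L]-cnq$. If it is profitable, then
$$
q\le\frac{2E[L]+\varepsilon}{cn}.
$$
Omitting all of the deviator's switches after the $n$-th lowers his payoff by at most $2\|L\|_2\sqrt q$, and yields a deviation in the restricted game. His gain is therefore at most $\varepsilon/2+2\|L\|_2\sqrt q$. For large $n$, this is at most $\varepsilon$, uniformly over deviations. ∎

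**Conclusion.**

1. Two-player Dynkin games with regulated payoffs have subgame-perfect ε-equilibria over stopping systems, on any filtration satisfying the usual conditions.
2. The same holds for any number of players, under a priority rule or a second-mover advantage.
3. Ordinary randomized stopping times suffice if the payoffs are right-continuous, or if there is a second-mover advantage.
4. With right-continuous payoffs, the result extends to games with a bounded number of moves.

We do not know whether left limits can be dispensed with. Nor do we know whether subgame perfection can be achieved with an unbounded number of switches.

## 6. Appendix

### 6.1 A selection lemma

The next lemma replaces backward induction when there is no last stage. It is a measurable version of the elimination arguments used for games of perfect information (see [5]).

Let $(\mathcal G_k)_{k\ge0}$ be increasing σ-fields. Let $\Gamma_k$ be a nonempty finite random subset of a countable set, with $\{v\in\Gamma_k\}\in\mathcal G_k$ for each $v$. A *selection* of such a random set is a $\mathcal G_k$-measurable random variable that belongs to it a.s.

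**Lemma 6.1.** *Let $\Psi_k$ map selections of $\Gamma_{k+1}$ to selections of $\Gamma_k$. Suppose that $g=g'$ on $A\in\mathcal G_k$ implies $\Psi_k(g)=\Psi_k(g')$ a.s. on $A$. Then there are selections $g_k$ with $g_k=\Psi_k(g_{k+1})$ a.s. for all $k$.*

**Proof.** Consider families $Q=(Q_k)$ of nonempty $\mathcal G_k$-measurable random sets $Q_k\subset\Gamma_k$. Call $Q$ *stable* if each $\Psi_k$ maps selections of $Q_{k+1}$ to selections of $Q_k$. Put
$$
m(Q)=\sum_k2^{-k}E[\#Q_k/\#\Gamma_k].
$$

Start from the stable family $Q^0=(\Gamma_k)$. Choose a stable $Q^{n+1}\subset Q^n$ such that $m(Q^{n+1})$ is within $2^{-n}$ of the infimum of $m$ over stable subfamilies of $Q^n$. Let $Q_k=\bigcap_nQ^n_k$. These sets are nonempty because $\Gamma_k$ is finite, and $Q$ is stable. If $Q'\subset Q$ is stable, then $m(Q')\ge m(Q)-2^{-n}$ for every $n$, so $Q'=Q$ a.s.

Fix $k$. For each $v$, the essential union of the events $\{\Psi_k(g)=v\}$, over selections $g$ of $Q_{k+1}$, is attained on a countable subfamily. Hence there are selections $g^1,g^2,\dots$ of $Q_{k+1}$ such that
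$$
Q'_k=\{\Psi_k(g^n):n\ge1\}
$$
a.s. contains $\Psi_k(g)$, for each selection $g$ of $Q_{k+1}$. The family $Q'$ is contained in $Q$ and is stable. Therefore $Q'=Q$.

Let $f$ be a selection of $Q_k$, and let $n(\omega)$ be the first index with $\Psi_k(g^n)(\omega)=f(\omega)$. This index is $\mathcal G_k$-measurable. By locality, the selection $g=\sum_l\mathbf 1_{\{n=l\}}g^l$ of $Q_{k+1}$ satisfies $\Psi_k(g)=f$. We may thus take any selection $g_0$ of $Q_0$, and then choose $g_1,g_2,\dots$ successively. ∎

### 6.2 Proofs

**Proof of Lemma 2.2.** Put $\rho_0=0$ and
$$
\rho_j=\inf\{t>\rho_{j-1}:|\xi_t-\xi_{\rho_{j-1}+}|>\delta\}\wedge T,
$$
with $\rho_j=T$ if $\rho_{j-1}=T$. These are stopping times. Since right limits exist, they increase strictly until they reach $T$.

Suppose that they never reach $T$, and let $t^*$ be their limit. Since $\xi_{t^*-}$ exists, the oscillation of $\xi$ on $(\rho_{j-1},t^*)$ is less than $\delta$ for large $j$. Then $\rho_j\ge t^*$, a contradiction.

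Define $\hat\xi=\xi_{\rho_{j-1}+}$ on $(\rho_{j-1},\rho_j)$, and $\hat\xi_{\rho_j}=\xi_{\rho_j}$. This process has the required properties. ∎

**Proof of Lemma 3.7.** *Assertion 1.* Let $(\rho_j)$ be the stopping times associated with the step payoffs. For $j\ge1$, let $a^j$ be the predictable compensator of the integrable increasing process $G_{\rho_j}\mathbf 1_{\{\rho_j\le t\}}$. Given $S=S_k$, define on $\{\rho_{j-1}\le S<\rho_j\}$
$$
\rho=\rho_j,\qquad R=\inf\{t>S:a^j_t-a^j_S\ge\delta\}\wedge T .
$$
On $\{S=T\}$, set $\rho=R=T$. By right-continuity, $R>S$ on $\{S<T\}$, and the infimum is attained when $R<T$. So $R$ is predictable by (F1).

Let $\theta$ be a stopping time. Let $A\in\mathcal F_\theta$ be contained in $\{S\le\theta<S'\}\cap\{\rho_{j-1}\le S<\rho_j\}$. The process $\mathbf 1_A\mathbf 1_{(\theta,R)}$ is predictable, so
$$
E[\mathbf 1_AG\mathbf 1_{\{\rho<R\}}]
=E[\mathbf 1_AG_{\rho_j}\mathbf 1_{\{\theta<\rho_j<R\}}]
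=E[\mathbf 1_A(a^j_{R-}-a^j_\theta)]\le\delta P(A).
$$
This proves (2).

If $S_k<T$ for all $k$, the sequence eventually stays in one interval $[\rho_{j-1},\rho_j)$. Each further window then increases $a^j$ by at least $\delta$. Since $a^j_T<\infty$ a.s., this event has probability zero.

*Assertion 2.* Take $R_n$ as in (F2), and choose constants $h_n>0$ with $P(R_n+h_n>R)\le2^{-n}$. Put
$$
\kappa_t=\mathbf 1_{\{t<R\}}\sum_nh_n^{-1}\mathbf 1_{\{R_n\le t<R_n+h_n\}} .
$$
For $t<R$, only finitely many terms are nonzero on $[0,t]$. By the Borel–Cantelli lemma, all but finitely many terms have integral $1$ on $[t,R)$. ∎

**Example 6.2.** Let $T=1$ and $N=2$, with a trivial filtration. The terminal payoff is $0$, and so is the payoff for simultaneous stopping. At a time $t\in(0,1)$, a player who stops alone receives $1$, and his opponent receives $-1$. At time $0$, these two amounts are exchanged. The payoffs are regulated, but they are not right-continuous at $0$.

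Against any distribution $\mu$ on $[0,1]$, stopping at $t\in(0,1)$ yields
$$
\mu(\{0\})+\mu((t,1])-\mu((0,t)),
$$
which tends to $1$ as $t\downarrow0$. Since the two payoffs sum to zero, the ordinary game has no Nash ε-equilibrium for $\varepsilon<1$. Over stopping systems, the profile $p^1_t=p^2_t=\mathbf 1_{\{t>0\}}$ is an exact subgame-perfect equilibrium. From time $0$, both players stop at $0+$.
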